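# A short proof that some mod-*p* symplectic Galois representations do not arise from abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chidambaram proved that for $g\ge2$ and $(g,p)\ne(2,2),(2,3),(3,2)$, some representation $G_{\mathbb Q}\to \mathrm{GSp}_{2g}(\mathbb F_p)$ with cyclotomic similitude character is not the $p$-torsion of any abelian variety over $\mathbb Q$. His proof solves a non-split embedding problem with local conditions. We give a short proof by writing down examples that factor through the Galois group of a cyclotomic field.

## 1. Introduction

Let $p$ be a prime and let $\chi:G_{\mathbb Q}\to\mathbb F_p^\times$ be the mod-$p$ cyclotomic character.

**Theorem.** *Let $g\ge 2$ and $(g,p)\neq(2,2),(2,3),(3,2)$.*

**(a)** *There is a continuous representation $\rho:G_{\mathbb Q}\to\mathrm{GSp}_{2g}(\mathbb F_p)$ with similitude character $\chi$ that is not isomorphic to $A[p]$ for any abelian variety $A/\mathbb Q$.*

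**(b)** *One can choose $\rho$ to factor through $\mathrm{Gal}(\mathbb Q(\zeta_{p\ell})/\mathbb Q)$, where $\ell\in\{53,73,97,103\}$ depends only on $p$, in such a way that $\rho|_{G_{\mathbb Q_\ell}}$ is not isomorphic to $A[p]$ for any abelian variety $A/\mathbb Q_\ell$.*

Isomorphism means isomorphism of Galois modules, so no condition is placed on polarizations.

**Previous work.** The analogue of (a) for $g=1$ and $p\ge7$ is due to Calegari [Ca] and Dieulefait [Di]. Part (a) is the main theorem of Chidambaram [Ch, Theorem 1.1]. His proof, the only earlier one I know, has four stages.

1. The semistability criteria of Grothendieck and Raynaud show that the prime-to-$p$ part of the order of inertia on $A[p]$, at any prime $\ell\ne p$, divides a constant $K_g$.
2. Zsigmondy's theorem, prime counting and a check of finitely many pairs with $g\le 6$ give a prime power $q\nmid K_g$ that divides $p^d+1$ for some $d\le g$.
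3. A representation with metabelian image and inertia of order $q$ is obtained from an embedding problem. This requires local computations at four places, Poitou–Tate duality, the Grunwald–Wang theorem with its special case, and a cohomological twist.
4. The pair $(3,3)$ is treated separately.

**What is new.** The new contributions are the construction in §2 and the explicit abelian examples of (b). We look at the *eigenvalues* of inertia instead of its order. This obstruction is not weakened by adding unramified summands, so one example for each $p$ serves for all admissible $g$. It also rules out representations with abelian image, which can be written down directly. None of the four stages above is needed.

The idea of finding an obstruction in inertia at an auxiliary prime is taken from [Ca, §3] and [Ch]. The trace pairing, the use of a block of smaller dimension, and the order $13$ for $p=3$ also appear in [Ch].

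## 2. Proof of the theorem

For a prime $\ell\neq p$, let $P\subset I\subset G_{\mathbb Q_\ell}$ be the wild inertia group and the inertia group. Fix $\tau\in I$ whose image topologically generates $I/P$. We need one classical fact about abelian varieties.

**Lemma.** *Let $A/\mathbb Q_\ell$ be an abelian variety such that $P$ acts trivially on $A[p]$. If one element of order $n$ in $\overline{\mathbb F}_p^\times$ is an eigenvalue of $\tau$ on $A[p]$, then so are all $\varphi(n)$ elements of order $n$.*

This follows at once from Grothendieck's theorem that the characteristic polynomial of an element of $I$ on $T_pA$ is a product of cyclotomic polynomials [Gr, Théorème 4.3]. We prove it directly in §3, without using that theorem or semistable reduction.

**Parameters.** Choose $d$, $n$ and the prime $\ell$ as follows.

| $p$ | $d$ | $n$ | $\varphi(n)$ | $\ell$ |
|---|---|---|---|---|
| $\ge5$ | $2$ | $24$ | $8$ | $73$ (use $97$ if $p=73$) |
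| $3$ | $3$ | $13$ | $12$ | $53$ |
| $2$ | $4$ | $17$ | $16$ | $103$ |

The hypothesis on $(g,p)$ says exactly that $g\ge d$. In every row,
$$\varphi(n)>2d,\qquad n\mid \ell-1,\qquad \ell\ne p .$$

Let $k=\mathbb F_{p^d}$. There is an element $t\in\mathrm{SL}_2(k)$ of order $n$ that commutes with $\mathrm{diag}(c,1)$ for all $c\in\mathbb F_p^\times$:

- If $p$ is odd, then $n\mid p^d-1$. Take $t=\mathrm{diag}(\alpha,\alpha^{-1})$, where $\alpha\in k^\times$ has order $n$.
- If $p=2$, the commutation condition is empty. Take any element of order $17$ in $\mathrm{SL}_2(\mathbb F_{16})$, a group of order $15\cdot16\cdot17$.

In both cases $t$ is semisimple and its eigenvalues have order $n$.

**The representation.** Since $n\mid\ell-1$, there is a surjection
$$\psi:G_{\mathbb Q}\twoheadrightarrow\mathrm{Gal}(\mathbb Q(\zeta_\ell)/\mathbb Q)\twoheadrightarrow\langle t\rangle .$$
Define
$$\rho_0(\sigma)=\psi(\sigma)\begin{pmatrix}\chi(\sigma)&0\\0&1\end{pmatrix}\in \mathrm{GL}_2(k).$$
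The two factors have commuting images, so $\rho_0$ is a homomorphism. Its determinant is $\chi$.

Regard $k^2$ as an $\mathbb F_p$-vector space of dimension $2d$, with the nondegenerate alternating form $\mathrm{Tr}_{k/\mathbb F_p}\det(v,w)$. Since $\chi(\sigma)\in\mathbb F_p$, the map $\rho_0(\sigma)$ multiplies this form by $\chi(\sigma)$. Likewise, $\chi\oplus1$ multiplies the form $\det$ on $\mathbb F_p^2$ by $\chi$. The orthogonal sum
$$\rho=\rho_0\oplus(\chi\oplus1)^{\oplus(g-d)}:\ G_{\mathbb Q}\longrightarrow\mathrm{GSp}_{2g}(\mathbb F_p)$$
therefore has similitude character $\chi$. It factors through $\mathrm{Gal}(\mathbb Q(\zeta_{p\ell})/\mathbb Q)$.

**The obstruction.** At $\ell$, the character $\chi$ is unramified, while $\mathbb Q(\zeta_\ell)$ is totally and tamely ramified. Hence $\rho(P)=1$, and $\rho(\tau)$ is the direct sum of a generator of $\langle t\rangle$, acting on $k^2$, and an identity matrix.

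So $\rho(\tau)$ has an eigenvalue of order $n$, but it has at most $2d<\varphi(n)$ eigenvalues different from $1$. By the Lemma, $\rho|_{G_{\mathbb Q_\ell}}$ is not the $p$-torsion of an abelian variety over $\mathbb Q_\ell$. In particular, $\rho$ is not the $p$-torsion of one over $\mathbb Q$. This proves (a) and (b). ∎

## 3. Proof of the lemma

This section is included for completeness. It combines Grothendieck's monodromy argument [ST, Appendix] with the method Serre and Tate use to prove [ST, Theorem 2].

For a commutative algebraic group $G$, let $V_pG$ denote its rational $p$-adic Tate module. We use three standard facts.

- **(F1)** Let $L$ be a finite extension of $\mathbb Q_\ell^{\mathrm{ur}}$. An abelian variety $A/L$ has a Néron model. If $G/\overline{\mathbb F}_\ell$ is its special fibre, reduction gives isomorphisms $A(L)[p^j]\cong G(\overline{\mathbb F}_\ell)[p^j]$ for all $j$ ([BLR, §1.3], [ST, Lemma 2]).
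- **(F2)** A smooth connected commutative algebraic group over $\overline{\mathbb F}_\ell$ is canonically an extension of an abelian variety $B$ by $S\times U$, where $S$ is a torus and $U$ is connected unipotent [BLR, §9.2].
- **(F3)** The characteristic polynomial on $V_pB$ of an endomorphism of an abelian variety $B/\overline{\mathbb F}_\ell$ lies in $\mathbb Z[X]$ [Mu, §19, Theorem 4].

**Step 1: lift the eigenvalue to a root of unity.** The group $P$ is pro-$\ell$, and the kernel of $\mathrm{Aut}(T_pA)\to\mathrm{Aut}(A[p])$ is pro-$p$. So $P$ acts trivially on $T_pA$.

A Frobenius element conjugates $\tau$ to $\tau^\ell$ modulo $P$. Hence $\lambda\mapsto\lambda^\ell$ permutes the eigenvalues of $\tau$ on $V_pA$, and they are roots of unity of order prime to $\ell$. Their reductions in $\overline{\mathbb F}_p$ are the eigenvalues of $\tau$ on $A[p]=T_pA/pT_pA$.

Choose an eigenvalue $\lambda$ whose reduction has order $n$. Then $\lambda$ has order $m=np^a$ for some $a\ge0$, and $\ell\nmid m$. Since $\lambda^m=1$, it is an eigenvalue of $\tau$ on
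$$W=\ker(\tau^m-1)\subset V_pA .$$

**Step 2: the characteristic polynomial of $\tau$ on $W$ lies in $\mathbb Z[X]$.** Let $L=\mathbb Q_\ell^{\mathrm{ur}}(\ell^{1/m})$, the cyclic extension of $\mathbb Q_\ell^{\mathrm{ur}}$ of degree $m$. Its absolute Galois group is topologically generated by $P$ and $\tau^m$, so its space of invariants in $V_pA$ is $W$. Let $G$ be the special fibre of the Néron model of $A_L$. By (F1), reduction identifies $W$ with $V_pG$.

As $A$ is defined over $\mathbb Q_\ell$, the element $\tau$ acts semilinearly on $A_L$. By the Néron mapping property, this action extends to the Néron model. Since $\tau$ is trivial on the residue field, it induces an automorphism $u$ of the algebraic group $G$ over $\overline{\mathbb F}_\ell$. Reduction carries the action of $\tau$ on $A(L)$ to that of $u$.

Apply (F2) to the identity component of $G$. The component group is finite, $U$ has no $p$-torsion, and $S\times U$ is $p$-divisible. So there is a $u$-equivariant exact sequence
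$$0\to V_pS\to V_pG\to V_pB\to0 .$$
On $V_pS=\mathrm{Hom}(\mathbb G_m,S)\otimes\mathbb Q_p(1)$, the automorphism $u$ acts by an integer matrix. On $V_pB$, its characteristic polynomial lies in $\mathbb Z[X]$ by (F3). This proves the claim.

**Step 3: take conjugates and reduce.** The polynomial of Step 2 has $\lambda$ as a root. The $m$-th cyclotomic polynomial is irreducible over $\mathbb Q$, so every primitive $m$-th root of unity is an eigenvalue of $\tau$ on $V_pA$. The reductions of these roots are all the elements of order $n$ in $\overline{\mathbb F}_p^\times$, and they are eigenvalues of $\tau$ on $A[p]$. ∎

## 4. Remarks

**1. Irreducibility.** Our examples have abelian image, so they are not absolutely irreducible. The theorem of [Ch] makes no irreducibility claim, and its proof also uses reducible representations.

**2. The excluded pairs.** The Lemma gives no obstruction for the three excluded pairs. The set of eigenvalues of an element of $\mathrm{Sp}_{2g}(\mathbb F_p)$ is stable under $\alpha\mapsto\alpha^p$ and $\alpha\mapsto\alpha^{-1}$. It has at most $2g$ members, so the order $n$ of an eigenvalue divides $p^e\pm1$ for some $1\le e\le g$.

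For $(g,p)=(2,2)$ or $(3,2)$ this gives $n\in\{1,3,5,7,9\}$. For $(g,p)=(2,3)$ it gives $n\in\{1,2,4,5,8,10\}$. In each case $p$ and $-1$ generate $(\mathbb Z/n)^\times$, so the conclusion of the Lemma holds for every symplectic matrix.

## References

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Ergebnisse der Mathematik (3) **21**, Springer, 1990.

[Ca] F. Calegari, *Mod $p$ representations on elliptic curves*, Pacific J. Math. **225** (2006), 1–11; arXiv:math/0406244.

[Ch] S. Chidambaram, *Mod-$p$ Galois representations not arising from abelian varieties*, arXiv:2011.00158.

[Di] L. Dieulefait, *Existence of non-elliptic mod $\ell$ Galois representations for every $\ell>5$*, Experiment. Math. **13** (2004), 327–329; arXiv:math/0404025.

[Gr] A. Grothendieck, *Modèles de Néron et monodromie*, Exposé IX in SGA 7 I, Lecture Notes in Math. **288**, Springer, 1972.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

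[ST] J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. (2) **88** (1968), 492–517.
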